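\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\pNE}{p^{\mathrm{NE}}}
\newcommand{\PODE}{P^{\mathrm{ODE}}}

\title{Correlation Bias Outlasts the Shortfall from Nash:\\ A Short Proof of Supra-Competitive Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Baek, Farias and Wu on firms that price by least squares while ignoring their competitors. The theorem says that, in the fluid limit, every firm eventually prices above Nash if the mean exploration prices lie in one of two best-response cones. Our proof covers any number of firms, unequal exploration variances and binding price bounds. It uses Gr\"onwall's inequality twice, and handles both cones through one lower bound on prices. In the harder cone, a comparison of two decay rates replaces the original analysis of limit points: the shortfall from Nash vanishes faster than the omitted-variable bias can. The argument also applies to the corresponding dynamics for asymmetric firms.
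\end{abstract}

\section{Introduction}

A seller needs very little to automate its prices. It can regress past sales on past prices and post the price that looks best under the fitted line. When competing sellers do this, each regression leaves out the rivals' prices. Does this omission push the market above the competitive level?

\citet{cooper2015} showed that many long-run prices are possible, so the answer depends on how learning starts. \citet{bfw2026}, henceforth BFW, studied markets that start with independent random price experiments. They derived an ordinary differential equation (ODE) for the resulting prices, and proved that its solution ends up strictly above Nash for two explicit regions of initial conditions. Their proof takes eleven lemmas, several of which serve only to rule out convergence to the Nash price itself.

We prove the same theorem with three short lemmas. The proof uses none of BFW's results, and it never takes a limit of the state or differentiates the pricing rule.

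\subsection{Summary of model and results}

\paragraph{Model setup.}
There are $N$ firms with linear demand, own-price effect $b$ and cross-price effect $c<b$. At scaled time $\tau\ge1$, the ODE records the running mean $U$ and the accumulated covariance $V$ of past prices. These determine the posted prices $P$.

\paragraph{Main theoretical result.}
Theorem~\ref{thm:main} is BFW's Theorem~3.2. If every firm explores above its best response to the others (the \emph{upper cone}), all prices exceed Nash at all times. If every firm explores below its best response (the \emph{lower cone}), all prices exceed Nash from some time on.

\paragraph{Key mechanism: two decay rates.}
Let $\lambda=c/(2b)<1/2$ be the slope of the best response. In either cone the firms move together, so their price covariances grow. Each firm therefore posts at least its best response to the running means, plus a positive bias. Best responses alone would shrink any shortfall from Nash to $O(\tau^{-(1-\lambda)})$. A firm whose mean stays below Nash then has little room to move, and accumulates variance only $O(\tau^\lambda)$. Its bias is governed by a covariance divided by this variance, so it is at least of order $\tau^{-\lambda}$. Since $\lambda<1-\lambda$, the bias eventually exceeds the shortfall.

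\subsection{Related Work}

\paragraph{The original proof.}
The model, the ODE, the cones and the theorem are due to BFW, and we know of no other proof of the theorem. We keep two of their ideas: positive covariance raises the least-squares price, and the gaps $P_i-U_i$ keep a common sign (their Lemmas~6.1 and~6.2). Two smaller ingredients also appear in their paper. The slope threshold in our Step~1 is used in their Lemma~F.3. The decay exponent $1-\lambda$, and the fact that it exceeds $1/2$, are used in their Lemma~G.5.

Our proof differs in two places. First, BFW argue that signs persist by checking a derivative at the boundary, with separate cases for each sign and each branch of the pricing rule. We use one integral inequality for all cases. Second, in the lower cone they show that $U$ has a limit weakly above Nash, and that equality for one firm forces equality for all. To exclude this case, they prove that posted prices are monotone, by a second invariance argument for an auxiliary linear system. They then deduce that $V$ converges and pass to the limit in the pricing rule (Lemmas~6.3 and~G.2--G.6). Our variance estimate~\eqref{eq:variance} and the comparison of rates replace this whole chain.

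\paragraph{Other work on algorithmic pricing.}
\citet{calvano2020} found supra-competitive prices in simulations of Q-learning, and \citet{hansen2021} traced such prices to correlated experiments by independent bandit algorithms. Two recent papers study least-squares sellers who keep experimenting. \citet{light2026} give conditions for convergence to a conjectural-variations equilibrium determined by the correlation of the experiments. \citet{wu2026} obtain convergence to Nash under persistent exploration, and a continuum of possible limits when exploration is insufficient. Their omitted-variable term is a discrete-time version of the coefficient $\rho_i$ below.

\paragraph{Comparison arguments.}
Our main tool is the inequality of \citet{gronwall1919} and \citet{bellman1943}. Step~2 adapts the standard reason that cooperative systems preserve an orthant: a coordinate cannot reach zero through its own motion, and the other coordinates push it away from zero \citep[see][]{smith1995}.

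\section{Model}

We recall the setting of BFW. Throughout, $N\ge2$, and $\bar x_{-i}:=\frac1{N-1}\sum_{j\ne i}x_j$ for $x\in\mathbb R^N$. The symbol $\succ$ denotes strict inequality in every coordinate.

\subsection{Demand and pricing dynamics}

At prices $p$, firm $i$ has expected demand $a-bp_i+c\bar p_{-i}$. Prices lie in $I:=[P_{\min},P_{\max}]$, and $[x]_I$ is the point of $I$ nearest to $x$. The standing assumptions are
\begin{equation}\label{eq:assumptions}
 b>c>0,\qquad 0<P_{\min}\le\frac{a}{2b-c}<P_{\max}\le\frac ab .
\end{equation}
For $K$ periods, the firms draw independent prices with mean vector $\mu\in I^N$ and covariance $\Sigma_{\exp}=\operatorname{diag}(\sigma_1^2,\dots,\sigma_N^2)$, where every $\sigma_i>0$. In each of the next $T$ periods, a firm fits a line to its own prices and noisy sales by least squares, and posts the price in $I$ with the highest predicted revenue.

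\subsection{Price benchmarks}

The Nash price and the best response to an average rival price $v$ are
\begin{equation}\label{eq:br}
 \pNE:=\frac a{2b-c},\qquad
 \BR(v):=\frac{a+cv}{2b}=\pNE+\lambda(v-\pNE),\qquad
 \lambda:=\frac c{2b}\in\Bigl(0,\frac12\Bigr).
\end{equation}
Since $\BR(v)$ lies between $v$ and $\pNE$, the best response maps $I$ into $I$.

\section{Supra-Competitive Prices: Analytical Results}

\subsection{The price-moments ODE}

\begin{definition}[Price-moments ODE]\label{def:ode}
The functions $U(\tau)\in\mathbb R^N$ and $V(\tau)\in\mathbb R^{N\times N}$, $\tau\ge1$, satisfy
\[
 \dot U=\frac{P-U}{\tau},\qquad \dot V=(P-U)(P-U)^\top,\qquad U(1)=\mu,\qquad V(1)=\Sigma_{\exp}.
\]
Here, with $\bar V_{i,-i}:=\frac1{N-1}\sum_{j\ne i}V_{ij}$,
\begin{equation}\label{eq:price}
 P_i:=
 \begin{cases}
 \left[\dfrac{(a+c\bar U_{-i})V_{ii}-cU_i\bar V_{i,-i}}{2(bV_{ii}-c\bar V_{i,-i})}\right]_I & \text{if } bV_{ii}>c\bar V_{i,-i},\\[10pt]
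 P_{\max} & \text{otherwise.}
 \end{cases}
\end{equation}
We write $\PODE(\tau;\mu,\Sigma_{\exp})$ for the price vector $P(\tau)$ along the solution.
\end{definition}

The ODE has a unique $C^1$ solution on $[1,\infty)$. Along it, $P$ is continuous, $U\in I^N$ and $V_{ii}\ge\sigma_i^2$ (Appendix~\ref{app:wellposed}).

BFW's Theorem~3.1 identifies $\PODE(\tau;\mu,\Sigma_{\exp})$ as the limit in probability of the prices in period $K+T$, when $K,T\to\infty$ and $(K+T)/K\to\tau$. That result explains the interest of the ODE. The main theorem concerns the ODE alone and does not depend on it.

\subsection{Supra-competitive limiting prices}

\begin{definition}[Best-response cones]
The upper and lower cones are
\[
 \mathcal C^+:=\{\mu\in I^N:\mu_i>\BR(\bar\mu_{-i})\ \forall i\},\qquad
 \mathcal C^-:=\{\mu\in I^N:\mu_i<\BR(\bar\mu_{-i})\ \forall i\}.
\]
\end{definition}

\begin{theorem}[Supra-competitive limiting prices; BFW, Theorem 3.2]\label{thm:main}
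Assume \eqref{eq:assumptions}, and let $\Sigma_{\exp}$ be diagonal with positive diagonal entries.
\begin{enumerate}
\item[(a)] If $\mu\in\mathcal C^+$, then $\PODE(\tau;\mu,\Sigma_{\exp})\succ\pNE\mathbf 1$ for all $\tau\ge1$.
\item[(b)] If $\mu\in\mathcal C^-$, then there are $\tau_0<\infty$ and $\varepsilon>0$ such that $\PODE(\tau;\mu,\Sigma_{\exp})\succ(\pNE+\varepsilon)\mathbf 1$ for all $\tau>\tau_0$.
\end{enumerate}
\end{theorem}

BFW state part~(b) without the margin $\varepsilon$, although their argument also yields one.

\section{Proof of Theorem~\ref{thm:main}: Prices Above Nash}\label{sec:proof}

Step~1 rewrites the pricing rule, Step~2 shows that the firms always move together, and Step~3 compares the resulting bias with the shortfall from Nash. We use the notation
\[
 e:=P-U,\qquad \rho_i:=\bar V_{i,-i}/V_{ii}.
\]
Thus $\rho_i$ is the regression coefficient of the rivals' average price on firm $i$'s price.

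We need Gr\"onwall's inequality in the following form. If $f$ and $\beta\ge0$ are continuous on an interval with left endpoint $t_0$, and $\alpha\in\mathbb R$, then
\begin{equation}\label{eq:gronwall}
 f(t)\le\alpha+\int_{t_0}^t\beta f\ \text{ for all }t
 \quad\Longrightarrow\quad
 f(t)\le\alpha\exp\Bigl(\int_{t_0}^t\beta\Bigr)\ \text{ for all }t.
\end{equation}
Here $f$ and $\alpha$ may have either sign. Indeed, the hypothesis makes $\bigl(\alpha+\int_{t_0}^t\beta f\bigr)\exp\bigl(-\int_{t_0}^t\beta\bigr)$ nonincreasing in $t$.

\subsection{Step 1: One formula covers every branch of the pricing rule}

Firm $i$'s fitted demand has slope $-(b-c\rho_i)$. When $b-c\rho_i$ is small or negative, the firm posts $P_{\max}$. We can therefore truncate this quantity from below without changing any price. For $u,v\in I$ and $\rho\in\mathbb R$, define
\[
 \Phi(u,v,\rho):=\left[\frac u2+\frac{a-bu+cv}{2\max\{b-c\rho,\ \delta\}}\right]_I,
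 \qquad \delta:=\frac{cP_{\min}}{2P_{\max}},\qquad \kappa:=\frac{c^2P_{\min}}{2b^2}.
\]

\begin{lemma}[Price map]\label{lem:map}
If $U\in I^N$ and $V_{ii}>0$, then $P_i=\Phi(U_i,\bar U_{-i},\rho_i)$. The function $\Phi$ is Lipschitz and is nondecreasing in $v$. Moreover, $\Phi(u,v,0)=\BR(v)$, and
\begin{equation}\label{eq:bias}
 \Phi(u,v,\rho)\ \ge\ \min\{P_{\max},\ \BR(v)+\kappa\rho\}\ \ge\ \BR(v)\qquad\text{for }\rho\ge0 .
\end{equation}
\end{lemma}

The proof is a few lines of algebra, given in Appendix~\ref{app:map}.

\subsection{Step 2: Price gaps never change sign}

A firm's own statistics $(U_i,\rho_i)$ move at a speed proportional to its gap $e_i$, so they cannot close that gap in finite time. The rivals' means can only widen the gap, as long as all gaps have the same sign.

\begin{lemma}[Persistence of signs]\label{lem:sign}
Let $\eta=1$ if $\mu\in\mathcal C^-$ and $\eta=-1$ if $\mu\in\mathcal C^+$. Then $\eta e_i(\tau)>0$ for all $i$ and all $\tau\ge1$. Consequently, each $\bar V_{i,-i}$ increases strictly from $0$.
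\end{lemma}

\begin{proof}
Since $\rho_i(1)=0$, we have $e_i(1)=\BR(\bar\mu_{-i})-\mu_i$, which has sign $\eta$. Suppose some gap vanishes. Let $\tau^\star$ be the first time this happens, say $e_i(\tau^\star)=0$.

The pair $z:=(U_i,\rho_i)$ satisfies
\[
 \dot z=e_i\cdot\Bigl(\frac1\tau,\ \frac{\bar e_{-i}-\rho_ie_i}{V_{ii}}\Bigr),
\]
so by continuity $\|\dot z\|\le C|e_i|$ on $[1,\tau^\star]$ for some constant $C$. Now freeze the rivals at time $\tau^\star$ by setting
\[
 g(u,\rho):=\Phi\bigl(u,\bar U_{-i}(\tau^\star),\rho\bigr)-u.
\]
This function is Lipschitz, with constant $L$ say, and $g(z(\tau^\star))=e_i(\tau^\star)=0$.

On $[1,\tau^\star]$ we have $\eta\dot U_j=\eta e_j/\tau\ge0$ for every $j$, so $\eta\bar U_{-i}(\tau)\le\eta\bar U_{-i}(\tau^\star)$. As $\Phi$ is nondecreasing in $v$, it follows that for $\tau\in[1,\tau^\star]$,
\[
 |e_i(\tau)|=\eta e_i(\tau)\le\eta\,g(z(\tau))\le L\,\|z(\tau)-z(\tau^\star)\|\le LC\int_\tau^{\tau^\star}|e_i(s)|\,ds .
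\]
Applying \eqref{eq:gronwall} backward from $\tau^\star$, with $\alpha=0$, gives $e_i(1)=0$. This is a contradiction.

Finally, for $j\ne i$ we have $V_{ij}(1)=0$ and $\dot V_{ij}=e_ie_j>0$.
\end{proof}

\subsection{Step 3: The bias outlasts the shortfall from Nash}

We track each firm's cumulative excess over the Nash price. Let
\[
 y_i(\tau):=\tau\bigl(U_i(\tau)-\pNE\bigr),\qquad m:=\min_i\mu_i-\pNE .
\]
The equation for $U$ gives $\dot y_i=P_i-\pNE$.

\begin{lemma}[Price lower bound]\label{lem:bound}
If $\mu\in\mathcal C^+\cup\mathcal C^-$, then for all $i$ and all $\tau\ge1$ we have $y_i(\tau)\ge m\tau^\lambda$ and
\begin{equation}\label{eq:master}
 P_i(\tau)-\pNE\ \ge\ \min\bigl\{P_{\max}-\pNE,\ \ \lambda m\,\tau^{\lambda-1}+\kappa\rho_i(\tau)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=\min_jy_j$. Lemma~\ref{lem:sign} gives $\rho_i\ge0$, so by \eqref{eq:bias} and \eqref{eq:br},
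\[
 \dot y_i\ \ge\ \BR(\bar U_{-i})-\pNE=\lambda\bar y_{-i}/\tau\ \ge\ \lambda y/\tau .
\]
Integrating and minimizing over $i$ yields $y(\tau)\ge m+\int_1^\tau\lambda y(s)\,ds/s$. By \eqref{eq:gronwall} with $f=-y$, we get $y(\tau)\ge m\tau^\lambda$. Hence $\BR(\bar U_{-i})-\pNE\ge\lambda m\tau^{\lambda-1}$, and \eqref{eq:bias} gives \eqref{eq:master}.
\end{proof}

\paragraph{The upper cone.}
Let $\mu\in\mathcal C^+$, and let $\mu_k$ be its smallest coordinate. The cone condition gives
\[
 m=\mu_k-\pNE>\lambda(\bar\mu_{-k}-\pNE)\ge\lambda m,
\]
so $m>0$. The right side of \eqref{eq:master} is therefore positive, which proves~(a).

\paragraph{The lower cone.}
Let $\mu\in\mathcal C^-$ and fix $i$. By Lemma~\ref{lem:sign}, $0<e_i\le P_{\max}$, so $P_i>U_i$ and $U_i$ is increasing. It thus suffices to find one time $\tau_i$ with $U_i(\tau_i)>\pNE$. Part~(b) then holds with $\tau_0=\max_i\tau_i$ and $\varepsilon=\min_iU_i(\tau_i)-\pNE$.

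Suppose instead that $y_i(\tau)\le0$ for all $\tau$. Since $e_i=\dot y_i-y_i/\tau$ and $y_i(s)\ge-|m|s^\lambda$,
\[
 \int_1^\tau e_i(s)\,ds=y_i(\tau)-y_i(1)-\int_1^\tau\frac{y_i(s)}s\,ds
 \ \le\ |m|+|m|\,\frac{\tau^\lambda-1}\lambda\ \le\ \frac{|m|}\lambda\,\tau^\lambda .
\]
As $\dot V_{ii}=e_i^2\le P_{\max}e_i$, this bounds the variance:
\begin{equation}\label{eq:variance}
 V_{ii}(\tau)\le A_i\tau^\lambda,\qquad A_i:=\sigma_i^2+P_{\max}|m|/\lambda .
\end{equation}
The covariance $\bar V_{i,-i}$ is increasing, so for $\tau\ge2$,
\[
 \rho_i(\tau)\ge\gamma_i\tau^{-\lambda},\qquad \gamma_i:=\bar V_{i,-i}(2)/A_i>0 .
\]
Because $\lambda<1/2$, we have $\tau^{\lambda-1}=o(\tau^{-\lambda})$. So \eqref{eq:master} gives $\dot y_i\ge\frac12\kappa\gamma_i\tau^{-\lambda}$ for all large $\tau$. The integral of $\tau^{-\lambda}$ diverges, so $y_i\to\infty$, contradicting $y_i\le0$. This proves~(b). \qed

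\begin{remark}[Waiting time]
In the lower cone, the bound \eqref{eq:variance} at time $\tau$ needs only $y_i(\tau)\le0$, which holds whenever $P_i(\tau)\le\pNE$. At any such $\tau\ge2$, \eqref{eq:master} forces $\kappa\gamma_i\tau^{-\lambda}\le\lambda|m|\tau^{\lambda-1}$. Firm $i$ therefore prices above Nash as soon as
\[
 \tau>\max\Bigl\{2,\ \bigl(\lambda|m|/(\kappa\gamma_i)\bigr)^{b/(b-c)}\Bigr\}.
\]
This bound depends on the trajectory only through the covariance accumulated by time~$2$.
\end{remark}

\section{Conclusion}

The supra-competitive outcome found by BFW follows from two estimates. A price gap cannot close in finite time, so covariance keeps accumulating. A firm that stays below Nash cannot accumulate variance fast enough to dilute that covariance.

Symmetry plays almost no part in either estimate, and Appendix~\ref{app:asym} carries the proof over to the ODE for asymmetric firms, one of the directions that BFW propose. Linearity of demand matters more, because it makes the fitted line a function of $(U,V)$ alone. We do not treat nonlinear demand or exploration outside the cones.

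\appendix

\section{Omitted Steps in the Proof of Theorem~\ref{thm:main} (Section~\ref{sec:proof})}

\subsection{Proof of Lemma~\ref{lem:map}}\label{app:map}

\begin{proof}
Write $(u,v,\rho)=(U_i,\bar U_{-i},\rho_i)$ and $D:=a-bu+cv$. By \eqref{eq:assumptions}, $D\ge cP_{\min}=2\delta P_{\max}$. When $b-c\rho>0$, the fraction in \eqref{eq:price} equals
\[
 \frac{a+cv-cu\rho}{2(b-c\rho)}=\frac u2+\frac{D}{2(b-c\rho)} .
\]
So \eqref{eq:price} agrees with $\Phi$ if $b-c\rho>\delta$. If $b-c\rho\le\delta$, both equal $P_{\max}$, because $D/(2\delta)\ge P_{\max}$.

The functions $D$ and $1/\max\{b-c\rho,\delta\}$ are bounded and Lipschitz on $I^2\times\mathbb R$, so $\Phi$ is Lipschitz. It is nondecreasing in $v$ because $D$ is. Since $\delta<b$ and $u/2+D/(2b)=\BR(v)\in I$, we have $\Phi(u,v,0)=\BR(v)$.

Now let $\rho\ge0$. The first inequality in \eqref{eq:bias} is immediate if $b-c\rho\le\delta$. Otherwise it follows from $1/(b-c\rho)\ge1/b+c\rho/b^2$ and $cD/(2b^2)\ge\kappa$. The second holds because $\BR(v)\le P_{\max}$.
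\end{proof}

\subsection{Existence and uniqueness for the price-moments ODE}\label{app:wellposed}

Extend $\Phi$ to $\mathbb R^3$ by projecting its first two arguments onto $I$, and use it in place of \eqref{eq:price}. The vector field is then locally Lipschitz where all $V_{ii}>0$, so the Picard--Lindel\"of theorem gives a unique maximal $C^1$ solution. Along it, $\tau U(\tau)=\mu+\int_1^\tau P(s)\,ds$. Hence $U$ stays in $I^N$, and the extension is never used. Also $V_{ii}\ge\sigma_i^2$ and $|\dot V_{ij}|\le P_{\max}^2$. On bounded time intervals the solution thus stays in a compact subset of the domain, so it exists for all $\tau\ge1$.

\section{Extension to Asymmetric Firms}\label{app:asym}

This appendix is not needed for Theorem~\ref{thm:main}. Let firm $i$ have expected demand $a_i-b_ip_i+\sum_{j\ne i}c_{ij}p_j$, where $c_{ij}\ge0$ and $c_i:=\sum_{j\ne i}c_{ij}\in(0,b_i)$. Define $\BR_i$, the ODE and the cones as before, with $(a_i,b_i,c_i)$ in place of $(a,b,c)$ and with weights $c_{ij}/c_i$ in every average over the rivals of firm $i$.

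Assume that $P_{\min}>0$, and that $P_{\max}\le a_i/b_i$ and $\BR_i(I)\subseteq[P_{\min},P_{\max})$ for all $i$. The joint best response is then a contraction of $I^N$ in the maximum norm. Its fixed point $(\pNE_i)_i$ has every coordinate below $P_{\max}$. The following result is about the ODE; we do not rederive the fluid limit for this model.

\begin{proposition}[Asymmetric firms]
Under these assumptions, both parts of Theorem~\ref{thm:main} hold with $(\pNE_i)_i$ in place of $\pNE\mathbf 1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:map} concerns one firm at a time, and so holds with firm-specific constants. Appendix~\ref{app:wellposed} and Lemma~\ref{lem:sign} use only that the averages have nonnegative weights summing to one. For Step~3, put
\[
 \lambda_i:=\frac{c_i}{2b_i},\quad \lambda:=\max_i\lambda_i<\frac12,\quad y_i:=\tau(U_i-\pNE_i),\quad y:=\min\{0,y_1,\dots,y_N\},\quad m:=y(1).
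\]
Since $y\le0$, we have $\dot y_i\ge\BR_i(\bar U_{-i})-\pNE_i=\lambda_i\bar y_{-i}/\tau\ge\lambda y/\tau$. The quantity $m+\int_1^\tau\lambda y(s)\,ds/s$ is therefore at most every $y_i(\tau)$. It is also at most $0$, so it is at most $y(\tau)$. Lemma~\ref{lem:bound} follows as before, and the proof of~(b) is unchanged.

For~(a), let $k$ minimize $y_k(1)$. The cone condition gives $y_k(1)>\lambda_ky_k(1)$, so all $y_i(1)>0$ and $m=0$. At $\tau=1$ we have $P_i-\pNE_i=\lambda_i\bar y_{-i}>0$. For $\tau>1$ we have $\rho_i>0$, and \eqref{eq:master} gives $P_i>\pNE_i$.
\end{proof}

\end{document}
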